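\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[totalwidth=15.75cm,totalheight=22.275cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}

\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ch}{\hat{\C}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sing}{\operatorname{sing}}
\newcommand{\CV}{\operatorname{CV}}

\title{Baker domains and infinite compositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of Rempe's theorem that a transcendental meromorphic function can have an invariant Baker domain although all of its singular values lie on super-attracting cycles of period two. As in his example, the Baker domain can be made to contain a sequence of round annuli of any prescribed modulus, centred at the origin and tending to infinity. The function is an infinite composition of rational maps, each obtained from Lagrange interpolation. No quasiconformal mappings are used.
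\end{abstract}

\maketitle

\section{Introduction}

Let $f\colon\C\to\Ch$ be transcendental and meromorphic. Its \emph{Fatou set} is the largest open set on which the iterates of $f$ are defined and form a normal family. A component $U$ of this set is an \emph{invariant Baker domain} if $f(U)\subset U$ and the iterates tend to $\infty$ on $U$. We write $\sing(f^{-1})$ for the closure in $\C$ of the set of finite critical and asymptotic values of $f$, and call its elements \emph{singular values}.

Attracting basins, parabolic basins and rotation domains can all be detected from the orbits of the singular values. Bergweiler \cite[Question~5]{survey} raised the following problem for Baker domains.

\begin{question}
Can a meromorphic function whose singular values all have bounded orbits possess a Baker domain?
\end{question}

Rempe \cite[Theorem~1.2]{rempe} showed that it can, by establishing the following result. The purpose of this note is to give a simpler proof.

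\begin{thm}[Periodic singular values]\label{thm:main}
There exists a transcendental meromorphic function $f\colon\C\to\Ch$ that has an invariant Baker domain $U$, and all of whose singular values are super-attracting periodic points of exact period $2$.
\end{thm}

A Baker domain does prevent the singular orbits from being too sparse. Mihaljevi\'c and Rempe \cite[Theorem~1.5]{mr} proved that, if $f$ has an invariant Baker domain, then the closure of the union of these orbits contains a sequence $p_n\to\infty$ with $|p_{n+1}/p_n|$ bounded. They asked whether these ratios can be made to tend to $1$, as in an earlier theorem of Bergweiler on entire functions \cite[Theorem~3]{invariant}. This is so when the complement of the domain has an unbounded component \cite[Theorem~A]{bfjk2}. Rempe \cite[Theorem~1.4]{rempe} showed that it fails in general, and our construction yields his result as well.

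\begin{thm}[Round annuli in the Baker domain]\label{thm:annuli}
Given $\rho>1$, one can arrange in Theorem~\ref{thm:main} that $U$ contains the annuli $\{z\in\C\colon R_j<|z|<\rho R_j\}$, for some sequence $R_j\to\infty$.
\end{thm}

We keep the geometric plan of \cite{rempe}, which builds on examples of Rippon and Stallard \cite[Theorem~1.2]{rs} and of Bara\'nski, Fagella, Jarque and Karpi\'nska \cite[Theorem~C]{bfjk1}. Starting from $z\mapsto\mu z$, one inserts poles in a sequence of discs, so that the poles in each disc send the critical values created in the previous step back to their critical points. In \cite{rempe}, the only earlier proof that we know of, this is done for a quasiregular model. It requires quasiconformal interpolation and glueing, control of the orbits that meet the support of the dilatation, the measurable Riemann mapping theorem and, for the annuli, Teichm\"uller's extremal annulus.

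Here the poles are inserted by \emph{precomposition}. For non-constant rational maps $g$ and $\phi$, the chain rule shows that the sets of critical values satisfy
\begin{equation}\label{eqn:chain}
\CV(g\circ\phi)=\CV(g)\cup g(\CV(\phi)).
\end{equation}
So the old critical values do not move. A super-attracting cycle of $g$ does not move either, provided that $\phi$ fixes its points. Hence each step is a finite interpolation problem, and no step disturbs an earlier one. Apart from basic facts about limits of holomorphic functions, the only analytic tool needed is Cauchy's estimate. The resulting function differs from Rempe's, which has the further feature that every critical \emph{point} is periodic; this is not part of either theorem, and we do not claim it.

The use of \eqref{eqn:chain} to control critical values is familiar from Belyi's theorem \cite{belyi}. DeMarco, Koch and McMullen \cite[\S2]{dkm} use it to construct polynomials with a prescribed postcritical set. Infinite compositions of entire functions were studied by Kojima \cite{kojima}, and Boc Thaler \cite{bocthaler} used infinite compositions of exponential maps to prescribe sets of singular values. The maps in Proposition~\ref{prop:interpolation} generalise the quadratic rational map in the proof of \cite[Proposition~3.1]{rempe}. No result of these papers is used below.

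\subsection*{Notation}
We write $D(z,r)$ for the open disc with centre $z$ and radius $r$, and $\dist$ for Euclidean distance. The set $\CV(g)\subset\Ch$ consists of all critical values of $g$, including $\infty$ if $g$ has a multiple pole. A \emph{$2$-cycle} is a periodic orbit with exactly two points. It is \emph{super-attracting} if it contains a critical point.

\section{Infinite compositions}\label{sec:compositions}

Fix $\mu>8$. The discs
\[
D_j:=D(2\mu^j,\mu^j-2)\subset\{z\in\C\colon \mu^j+2<|z|<3\mu^j-2\},\qquad j\geq1,
\]
are at distance greater than $1$ from each other. Throughout this section, $\phi_1,\phi_2,\dots$ are rational maps with
\begin{equation}\label{eqn:small}
|\phi_j(z)-z|\leq 2^{-j}\qquad\text{for }z\in\C\setminus D_j.
\end{equation}
Define
\[
f_0(z):=\mu z\qquad\text{and}\qquad f_n:=f_{n-1}\circ\phi_n\quad(n\geq1).
\]
All of these maps fix $\infty$. For $0\leq m\leq n$ we have $f_n=f_m\circ\psi_{m,n}$, where $\psi_{m,n}:=\phi_{m+1}\circ\dots\circ\phi_n$ and $\psi_{m,m}$ is the identity. Moreover,
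\begin{equation}\label{eqn:tail}
|\psi_{m,n}(z)-z|\leq2^{-m}\qquad\text{if }\dist(z,D_j)\geq1\text{ for }m<j\leq n.
\end{equation}
Indeed, as we apply $\phi_n,\phi_{n-1},\dots,\phi_{m+1}$ in turn, the total displacement stays below $\sum_{j>m}2^{-j}=2^{-m}\leq1$, so \eqref{eqn:small} applies at every step.

If $z\in D_j$ and $j>n$, then the case $m=0$ gives $|f_n(z)-2\mu^{j+1}|<\mu(\mu^j-2)+\mu<\mu^{j+1}-2$. Thus
\begin{equation}\label{eqn:discs}
f_n(D_j)\subset D_{j+1}\qquad\text{for }j>n.
\end{equation}
Note that this uses \eqref{eqn:small} only for $\phi_1,\dots,\phi_n$.

\begin{prop}[The limit function]\label{prop:limit}
The maps $f_n$ converge locally uniformly on $\C$, in the spherical metric, to a non-constant meromorphic function $f$, and $\CV(f)\subset\bigcup_m\CV(f_m)$.
\end{prop}

\begin{proof}
Let $n\geq m\geq1$. The bound \eqref{eqn:tail} holds for $|z|\leq\mu^m+2$, so Cauchy's estimate gives $|\psi_{m,n}'-1|\leq1/2$ on $D(0,\mu^m+1)$. Hence, for $|z|<\mu^m$,
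\[
|\psi_{m,n+1}(z)-\psi_{m,n}(z)|=|\psi_{m,n}(\phi_{n+1}(z))-\psi_{m,n}(z)|
\leq\tfrac32|\phi_{n+1}(z)-z|\leq2^{-n}.
\]
As $n\to\infty$, the maps $\psi_{m,n}$ therefore converge uniformly on $D(0,\mu^m)$ to a holomorphic function $\psi_m$ with $|\psi_m'-1|\leq1/2$. So $f_n\to f_m\circ\psi_m$ on this disc. Since $\psi_m$ has no critical points, every critical value of $f_m\circ\psi_m$ belongs to $\CV(f_m)$. As $m$ was arbitrary, the proposition follows.
\end{proof}

\begin{prop}[The Baker domain]\label{prop:baker}
The function $f$ has no finite asymptotic value. If $f$ is transcendental, then it has an invariant Baker domain containing all the annuli
\[
A_j:=\{z\in\C\colon4\mu^j<|z|<\mu^{j+1}/2\},\qquad j\geq1.
\]
\end{prop}

\begin{proof}
The set
\[
G:=\{z\in\C\colon|z|>5\text{ and }|z-2\mu^j|>\mu^j+2\text{ for all }j\geq1\}
\]
is the complement of a locally finite union of pairwise disjoint closed discs. So it is a domain, and it contains every $A_j$. Let $z\in G$. By \eqref{eqn:tail} with $m=0$, we have $|f(z)-\mu z|\leq\mu$. Since $|z|>5$, the inequality $|z-2\mu^j|>\mu^j+2$ holds also for $j=0$. Therefore
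\[
|f(z)|\geq\mu(|z|-1)\geq2|z|\qquad\text{and}\qquad
|f(z)-2\mu^{j+1}|>\mu^{j+1}+\mu\quad(j\geq0).
\]
Thus $f(G)\subset G$, and the iterates of $f$ tend to $\infty$ uniformly on $G$. If $f$ is transcendental, the Fatou component containing $G$ is hence an invariant Baker domain. Finally, a curve tending to $\infty$ meets $A_j$ for all large $j$, and $|f(z)|\geq2|z|$ there. So $f$ cannot have a finite limit along such a curve.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:annuli}}

It remains to choose the maps $\phi_j$. The next proposition lets us send finitely many points of a disc anywhere we like, without creating critical values outside that disc.

\begin{prop}[Interpolation]\label{prop:interpolation}
Let $D\subset\C$ be an open disc, let $V\subset D$ and $S\subset\C\setminus D$ be finite, possibly empty, sets, and let $\eps>0$. For each $v\in V$, let a point $w_v\in\C$ be given. Then there is a rational map $\phi$ such that
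\begin{enumerate}[(1)]
\item $\phi(v)=w_v$ for $v\in V$, and $\phi(s)=s$ for $s\in S$;\label{item:values}
\item $|\phi(z)-z|\leq\eps$ for $z\in\C\setminus D$;\label{item:close}
\item $\emptyset\neq\CV(\phi)\subset D$.\label{item:critical}
\end{enumerate}
\end{prop}

\begin{proof}
By Lagrange interpolation, there is a polynomial $P\not\equiv0$ with $P(v)=w_v-v$ for $v\in V$ and $P(s)=0$ for $s\in S$. Choose a finite set $Z$ with $V\subset Z\subset D$ and $\#Z>\deg P$, and put $Q(z):=\prod_{\zeta\in Z}(z-\zeta)$. We show that
\[
\phi(z):=z+h(z),\qquad\text{where}\qquad h:=\frac{P}{1+tQ},
\]
has the required properties for all large $t>0$. Property~\ref{item:values} holds as soon as $1+tQ$ has no zeros in $S$, which is the case for large $t$.

The zeros of $Q$ are simple. So we can fix $\delta>0$ such that $Q'$ does not vanish on the compact set $K:=\{z\colon\dist(z,Z)\leq\delta\}$, and such that $D(\zeta,2\delta)\subset D$ for all $\zeta\in Z$. On the set $\{z\colon\dist(z,Z)\geq\delta/2\}$, both $P/Q$ and $1/Q$ are bounded, so
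\[
h=\frac{P/Q}{t+1/Q}\to0
\]
uniformly there as $t\to\infty$. This gives \ref{item:close}. By Cauchy's estimate, it also shows that $\phi$ has neither poles nor critical points in $\C\setminus K$ when $t$ is large.

Since $h\not\equiv0$ and $h(\infty)=0$, the map $\phi$ has a simple pole at $\infty$ and at least one finite pole. So $\deg\phi\geq2$, and $\CV(\phi)\neq\emptyset$. The poles in $K$ are also simple, because $(1+tQ)'\neq0$ there. Thus every critical point $c$ of $\phi$ lies in $K$, is not a pole, and satisfies $h'(c)=-1$.

Differentiating $(1+tQ)h=P$ and multiplying by $h$, we obtain $tQ'h^2+Ph'=P'h$. At a critical point $c$, this becomes
\[
t\,Q'(c)\,h(c)^2=P'(c)\,h(c)+P(c).
\]
If $|h(c)|\geq\delta$, then division by $h(c)^2$ yields
\[
t\cdot\min_K|Q'|\leq\max_K\left(\frac{|P'|}{\delta}+\frac{|P|}{\delta^2}\right),
\]
which is false for large $t$. Hence $|h(c)|<\delta$, and so $\dist(\phi(c),Z)<2\delta$. This proves~\ref{item:critical}.
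\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:annuli}]
Let $\rho>1$ and $\mu:=8\rho$, and use the notation of Section~\ref{sec:compositions}. Let $n\geq1$, and suppose that maps $\phi_j$ satisfying \eqref{eqn:small} have been chosen for $1\leq j<n$. Write $g:=f_{n-1}$ and $V:=\CV(g)\cap D_n$. For each $v\in V$, choose a critical point $c_v$ of $g$ and then a point $w_v$ such that
\[
g(c_v)=v\qquad\text{and}\qquad g(w_v)=c_v.
\]
Let $S$ consist of the points $c_v$ and of all points on the finitely many super-attracting $2$-cycles of $g$. Since $g(\infty)=\infty$, we have $w_v\in\C$ and $S\subset\C$. By \eqref{eqn:discs}, both $g(D_n)$ and $g(g(D_n))$ are disjoint from $D_n$, so $S\cap D_n=\emptyset$.

Let $\phi_n$ be the map given by Proposition~\ref{prop:interpolation} for these data, with $D=D_n$ and $\eps=2^{-n}$. It satisfies \eqref{eqn:small}. The map $f_n=g\circ\phi_n$ agrees with $g$ on $S$, and every critical point of $g$ in $S$ is a critical point of $f_n$. We obtain the following.
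\begin{enumerate}[(a)]
\item Every super-attracting $2$-cycle of $f_{n-1}$ is also a cycle of $f_n$, and its critical points remain critical.\label{item:old}
\item For each $v\in\CV(f_{n-1})\cap D_n$, we have $f_n(v)=c_v\neq v$, $f_n(c_v)=v$ and $f_n'(c_v)=0$.\label{item:new}
\item By \eqref{eqn:chain}, $\CV(f_n)=\CV(f_{n-1})\cup\Omega_{n+1}$, where $\Omega_{n+1}:=f_{n-1}(\CV(\phi_n))$. By \ref{item:critical} and \eqref{eqn:discs}, $\Omega_{n+1}$ is a non-empty finite subset of $D_{n+1}$.\label{item:next}
\end{enumerate}
This completes the recursion.

Let $f$ be the limit function from Proposition~\ref{prop:limit}, and put $\Omega:=\bigcup_{n\geq2}\Omega_n$. By \ref{item:next}, $\Omega$ is infinite and has no accumulation point in $\C$. Since $\CV(f_0)=\emptyset$, it follows from \ref{item:next} and Proposition~\ref{prop:limit} that $\CV(f)\subset\Omega$.

Conversely, let $v\in\Omega_n\subset\CV(f_{n-1})\cap D_n$. By \ref{item:old}, the relations in \ref{item:new} hold for every $f_k$ with $k\geq n$, and hence for $f$. So $v$ is a critical value of $f$ that lies on a super-attracting $2$-cycle of $f$.

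In particular $f$ has infinitely many critical values, and is therefore transcendental. By Proposition~\ref{prop:baker}, $f$ has no finite asymptotic values, so $\sing(f^{-1})=\Omega$. By the same proposition, $f$ has an invariant Baker domain containing the annuli $A_j=\{z\in\C\colon R_j<|z|<\rho R_j\}$, where $R_j:=4\mu^j$. Both theorems follow.
\end{proof}

\end{document}
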